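# The mean-return-time phase of linear stochastic oscillators: an exact solution without rotational symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean-return-time (MRT) phase of a stochastic oscillator has so far been known analytically only in the presence of rotational symmetry. We obtain it, together with its phase response, as a single integral of elementary functions for every stable linear Langevin system with a mean rotation. The dimension, the noise matrix and the plane in which rotations are counted are arbitrary. We prove that the mean return time to the resulting isochrons equals the mean period exactly, without reflecting boundaries. For planar spiral sinks, the MRT phase agrees with the asymptotic phase only if the system is isotropic in suitable linear coordinates. Otherwise its isochrons are logarithmic spirals at large amplitude. For the damped harmonic oscillator, strong noise turns the isochrons into lines of constant position. The solution extends to a family of nonlinear anisotropic oscillators.

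---

Many rhythms are sustained by noise acting on a stable equilibrium. Examples are the thermal motion of a resonator, subthreshold oscillations of neurons, and quasicycles of populations [1]. The basic model for such rhythms is a linear Langevin equation. It generally has no rotational symmetry, its noise often enters through only some of the variables, and it may have many variables.

Schwabedal and Pikovsky [2] defined the isochrons of a stochastic oscillator by requiring that the mean time to return after one rotation be the same from all of their points. Cao et al. [3] turned this into a boundary value problem for planar systems with nondegenerate noise on an annulus. Holzhausen, Thomas and Lindner [4] solved that problem by quadratures for isotropic oscillators, where it reduces to an ordinary differential equation. The MRT phase has since been used for point processes [5] and for phase reduction [6], but all analytical expressions that we know of rely on rotational symmetry. Even for the planar linear system, whose asymptotic phase is explicit [7], the MRT phase has been computed numerically [8].

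Here we solve the general linear case. In place of a symmetry we use an idea from Rice's theory of clicks in FM receivers [9], which is to count rotations relative to the noiseless signal. We then prove the return-time property and apply the solution to two issues left open in [4]: the comparison with the asymptotic phase and the response to perturbations.

*Derivation of the phase expression.—* Consider

$$dX=AX\,dt+B\,dW,\qquad X\in\mathbb R^n,\qquad Z=CX\in\mathbb R^2, \tag{1}$$

where $W$ is a standard Wiener process and $Z$ is the signal whose rotations about the origin are counted. We assume that the eigenvalues of $A$ have negative real parts and that the stationary covariance of $Z$ is invertible. We choose coordinates in the plane that make this covariance the identity $I$. No further condition is placed on $B$.

We write $D=BB^T/2$, and $\mathcal L^\dagger=(Ax)\cdot\nabla+\sum D_{ik}\partial_i\partial_k$ for the backward operator. Further, $\phi$ is the polar angle in the plane, $J$ is the rotation by $\pi/2$, and $a\wedge b=a_1b_2-a_2b_1$. The letters $c,m$ denote positive constants that may change from line to line.

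For $X_0=x$, the signal has a Gaussian density $p_t(z|x)$ with mean $\mu_t$ and covariance $K_t$. We need

$$\mu_t=Ce^{At}x,\qquad K_t=C\Sigma_tC^T,\qquad G_t=C(A\Sigma_t+D)C^T, \tag{2}$$

where $\Sigma_t=2\int_0^te^{Ar}De^{A^Tr}dr$. All entries are elementary functions of $t$. By analyticity, $K_t$ is positive definite for $t>0$, and $\det K_t\ge ct^m$ for small $t$.

The Lyapunov equation $A\Sigma_\infty+\Sigma_\infty A^T+2D=0$ makes $G_\infty$ antisymmetric, so $G_\infty=\bar\omega J$. The number $\bar\omega$ is the known mean rotation frequency of a linear system [10,11]. We assume $\bar\omega\neq0$ and orient the plane so that $\bar\omega>0$.

The phaseless set is $\mathcal N=\{x:Cx=0\}$. By a *phase* we mean $\phi(Cx)$ plus a single-valued continuous function on $\mathbb R^n\setminus\mathcal N$. Angles and phases are always followed continuously along trajectories. Let $\tau_a$ be the first time at which a phase $\Theta(X_t)$ reaches $\Theta(x)+a$. The *MRT property* is

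$$\langle\tau_a\rangle_x=a/\bar\omega\qquad\text{for all }x\notin\mathcal N,\ a>0. \tag{3}$$

For $a=2\pi$, this says that the mean return time to each isochron (level set) after one rotation is $\bar T=2\pi/\bar\omega$.

The probability current of the signal is

$$j_t(z|x)=p_t(z|x)\left[\dot\mu_t+G_tK_t^{-1}(z-\mu_t)\right]. \tag{4}$$

To see this, take a smooth planar vector field $\alpha$ of compact support and put

$$f_\alpha(x)=\alpha(Cx)\cdot CAx+\sum(CDC^T)_{ik}\,\partial_i\alpha_k(Cx).$$

Gaussian conditioning gives $\langle CAX_t|Z_t=z\rangle=\dot\mu_t+CA\Sigma_tC^TK_t^{-1}(z-\mu_t)$. One integration by parts then yields

$$\langle f_\alpha(X_t)\rangle_x=\int\alpha\cdot j_t\,dz. \tag{5}$$

Taking gradients for $\alpha$ gives $\partial_tp+\nabla\cdot j=0$. Since the left side of (5) solves the backward equation for every $\alpha$, so does $j_t(z|x)$ as a function of $(t,x)$. The stationary current is $\bar\omega Jz\,p_\infty$, whose flux through any ray is $1/\bar T$.

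The mean angular velocity of the ensemble started at $x$ is

$$h_t(x)=\int\nabla\phi(z)\cdot j_t(z|x)\,dz.$$

This integral converges because $|\nabla\phi|=1/|z|$, and it obeys $\partial_th=\mathcal L^\dagger h$. We need its behavior at both ends of the time axis.

For $t\to0$, fix $x_0\notin\mathcal N$. Write $\nabla\phi$ as a smooth field $\alpha$ of compact support plus a remainder that vanishes near $Cx_0$. Since $K_t=O(t)$, the remainder contributes $O(t^{-m}e^{-c/t})$ for $x$ near $x_0$. By (5), $h_t\to\mathcal L^\dagger\phi(Cx)$ locally uniformly off $\mathcal N$.

For large $t$, write $h=\dot\mu\cdot\int p\nabla\phi-\int\nabla\phi\cdot G\nabla p$. The integrals of $p\,\partial_i\phi$ and $\partial_kp\,\partial_i\phi$ are bounded Lipschitz functions of $(\mu,K)$ when $K$ stays in a compact set of positive definite matrices. The stationary value of $h$ is $\bar\omega$, so

$$|h_t(x)-\bar\omega|\le c\,(1+|x|)\,e^{-mt}\qquad(t\ge1,\ x\in\mathbb R^n). \tag{6}$$

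We can therefore add to the polar angle the excess rotation accumulated by the ensemble:

$$\Theta(x)=\phi(Cx)+u(x),\qquad u(x)=\int_0^\infty\left[h_t(x)-\bar\omega\right]dt. \tag{7}$$

Since $\mathcal L^\dagger\int_{t_1}^{t_2}(h_t-\bar\omega)\,dt=h_{t_2}-h_{t_1}$, the two limits give

$$\mathcal L^\dagger\Theta=\bar\omega\quad\text{off }\mathcal N. \tag{8}$$

This holds at first in the sense of distributions, and classically once we have shown below that $\Theta$ is smooth.

An orientation-preserving linear change of the planar coordinates adds a bounded function $\eta(z)$ to $\phi$, and adds $d\langle\eta(Z_t)\rangle/dt$ to $h_t$. It therefore changes $\Theta$ only by a constant, and (6) still holds.

To evaluate (7), let $\phi^\ell$ be a branch of the angle, cut along a ray $\ell$ that may move. Integrating the continuity equation over the slit plane gives

$$h_t=\frac{d}{dt}\langle\phi^\ell(Z_t)\rangle+2\pi\Phi_t, \tag{9}$$

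where $\Phi_t$ is the counterclockwise flux relative to $\ell$. The origin contributes nothing, because $\phi^\ell$ and $j$ are bounded.

Suppose that $\mu_t$ never vanishes, and take the ray opposite to it, $\ell_t=\{-\lambda\mu_t:\lambda\ge0\}$. Define

$$s_t=\tfrac12\,\mu_t\cdot K_t^{-1}\mu_t,\qquad v_t=\dot\mu_t-G_tK_t^{-1}\mu_t.$$

At $z=-\lambda\mu$ the density is $p=e^{-(1+\lambda)^2s}/(2\pi\sqrt{\det K})$, and the relative current is $j+\lambda\dot\mu\,p=(1+\lambda)\,p\,v$. Hence

$$2\pi\Phi=-\frac{\mu\wedge v}{\sqrt{\det K}}\int_0^\infty(1+\lambda)\,e^{-(1+\lambda)^2s}\,d\lambda=-\frac{e^{-s}\,\mu\wedge v}{2s\sqrt{\det K}}.$$

For this cut, $\phi^\ell(z)=\phi(\mu_t)+\operatorname{Arg}(z/\mu_t)$, where we read planar vectors as complex numbers. The mean of $\operatorname{Arg}(Z_t/\mu_t)$ tends to zero as $t\to0$. It also does so as $t\to\infty$, because the law of $Z_t$ converges in total variation to a rotationally symmetric one. Integrating (9) leads to our main result:

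$$\boxed{\;\Theta(x)=\phi(Cx)+\int_0^\infty\!dt\left[\frac{\mu_t\wedge\dot\mu_t}{|\mu_t|^2}-\bar\omega-\frac{e^{-s_t}\,\mu_t\wedge v_t}{2s_t\sqrt{\det K_t}}\right]\;} \tag{10}$$

The integral is understood as $\lim_{t_2\to\infty}\int_0^{t_2}$. For $n=2$, formula (10) holds at every $x\ne0$. For $n>2$ it holds outside the null set $\bigcup_{t\ge0}e^{-At}\mathcal N$, and continuity determines $\Theta$ at the remaining points off $\mathcal N$.

The gradient has a simpler form. Displace $x$ in a direction $y$ and put $a_t=Ce^{At}y$. By (4), the variation of the current is $-(a\cdot\nabla)j+\dot a\,p$. Let $F_t=\int p_t\,a_t\cdot\nabla\phi\,dz$. We use the identities

$$a\,\nabla\!\cdot j-(a\cdot\nabla)j=-J\nabla(a\wedge j),\qquad\nabla\phi=J\nabla\ln|z|.$$

With the continuity equation, they give

$$y\cdot\nabla_xh_t-\dot F_t=-\int\nabla\ln|z|\cdot\nabla(a_t\wedge j_t)\,dz=2\pi\,a_t\wedge j_t(0|x).$$

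Locally uniformly off $\mathcal N$, $F_t$ tends to $Cy\cdot\nabla\phi(Cx)$ as $t\to0$ and to zero as $t\to\infty$. Thus, for every $x\notin\mathcal N$,

$$\boxed{\;y\cdot\nabla\Theta(x)=\int_0^\infty\!dt\;\frac{e^{-s_t}}{\sqrt{\det K_t}}\,\left(Ce^{At}y\right)\wedge v_t\;} \tag{11}$$

All $x$-derivatives of this integrand are $O(t^{-m}e^{-c/t})$ at small $t$ and decay exponentially at large $t$, locally uniformly off $\mathcal N$. So $\Theta$ is smooth there.

Three consequences are immediate.

i) The first term in the integral (10) is the angular velocity of the noiseless signal. The last is $2\pi$ times the net rate of Rice's clicks, the extra turns that noise adds to it.

ii) The response (11) of the phase to a small kick depends on the ensemble only through its current at the origin.

iii) Replacing $B$ by $\sqrt\varepsilon B$ leaves $\bar T$ unchanged and turns the phase into $\Theta_\varepsilon(x)=\Theta(x/\sqrt\varepsilon)$.

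*The return-time property.—* Without an inner boundary, (8) does not by itself imply (3). Close approaches to the origin give the winding of a planar Brownian motion Cauchy-like tails [12], so optional stopping needs a proof.

**Theorem.** *For every system (1) satisfying the assumptions above and every $x\notin\mathcal N$, the trajectory almost surely avoids $\mathcal N$, and the phase (7), given by (10) and (11), has the MRT property (3). If another phase satisfies (3) with some frequency $\omega'>0$, and its difference from $\Theta$ is bounded by a polynomial, then $\omega'=\bar\omega$ and the difference is constant.*

The growth condition takes the place of the reflecting boundary conditions in [3,4]. We denote the filtration by $\mathcal F_t$ and begin with two lemmas.

**Lemma 1.** *Let $\tau$ be a stopping time with finite mean and let $r\ge1$. Suppose that $Y_k\ge0$, $\langle Y_0\rangle<\infty$, and $\langle Y_k|\mathcal F_{k-1}\rangle\le c(1+|X_{k-1}|^r)$ for $k\ge1$. Then $\sum_{k<\tau}Y_k$ is integrable. In particular, so is $\sup_{t\le\tau}|X_t|^r$.*

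*Proof.* Use a norm in which $e^A$ is a strict contraction. We have $X_{k+1}=e^AX_k+\zeta_k$, with identically distributed Gaussian $\zeta_k$ independent of $\mathcal F_k$. Hence $|X_{k+1}|^r\le\kappa|X_k|^r+c|\zeta_k|^r$ for some $\kappa<1$, and

$$(1-\kappa)\sum_{k<\tau}|X_k|^r\le|x|^r+c\sum_{k<\tau}|\zeta_k|^r.$$

The right side has finite mean because $\{k<\tau\}\in\mathcal F_k$. The claim follows from

$$\langle Y_k1_{k<\tau}\rangle\le c\,\langle(1+|X_{k-1}|^r)\,1_{k-1<\tau}\rangle.$$

For the last statement take $Y_k=\sup_{[k,k+1]}|X_t|^r$. ∎

The second lemma is an instance of Burkholder's good-$\lambda$ method [13]. A complex local martingale is called conformal if its real and imaginary parts have equal quadratic variations and zero covariation.

**Lemma 2.** *Let $U$ be a continuous conformal local martingale with $U_0=0$. If $\operatorname{Re}U_t\ge-\xi$ and $\operatorname{Im}U_t\ge-\xi$ for all $t$, with $\xi\ge0$ integrable, then $U^*=\sup_t|U_t|$ is integrable.*

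*Proof.* The function $H(w)=\operatorname{Re}\,(e^{-i\pi/4}w)^{3/2}$ is harmonic in the first quadrant. There it lies between $\cos(3\pi/8)|w|^{3/2}$ and $|w|^{3/2}$.

Fix $R>3$ and $\lambda>0$, and put $w=U+2\lambda(1+i)$. When $|U|$ first equals $\lambda$, both components of $w$ are at least $\lambda$, and $|w|\le4\lambda$. From then on, $H(w)$ is a bounded positive martingale until $|U|$ reaches $R\lambda$ or a component of $w$ falls to $\lambda/2$. The first alternative has conditional probability at most

$$\epsilon_R=\frac{8}{\cos(3\pi/8)\,(R-3)^{3/2}}.$$

The second is impossible if $\xi<\lambda$. Therefore

$$P(U^*>R\lambda)\le\epsilon_R\,P(U^*\ge\lambda)+P(\xi\ge\lambda).$$

Integration over $0<\lambda<\Lambda$ gives

$$\langle\min(U^*/R,\Lambda)\rangle\le R\epsilon_R\,\langle\min(U^*/R,\Lambda)\rangle+\langle\xi\rangle.$$

Choose $R$ with $R\epsilon_R\le1/2$ and let $\Lambda\to\infty$. ∎

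**Proposition.** *For $x\notin\mathcal N$, the trajectory almost surely avoids $\mathcal N$. If $\tau$ is a stopping time with finite mean and $\sup_{t\le\tau}\Theta(X_t)$ is integrable, then*

$$\langle\Theta(X_\tau)\rangle_x=\Theta(x)+\bar\omega\langle\tau\rangle_x. \tag{12}$$

*Proof.* Once we know that $\mathcal N$ is avoided, (8) and Itô's formula make $M_t=\Theta(X_t)-\bar\omega t$ a local martingale. We distinguish two cases.

*(a) $CB$ has rank two.* Change the planar coordinates so that $\beta=CBW$ is a standard planar Brownian motion. For $t\le2$ the density of $Z_t$ is at most $c/t$, so $\langle|Z_t|^{-3/2}\rangle\le ct^{-3/4}$. Hölder's inequality gives

$$\langle|X_t|/|Z_t|\rangle_x\le c\,(1+|x|)\,t^{-1/2}\qquad(t\le2). \tag{13}$$

In these coordinates $j=p\,\langle CAX_t|Z_t=z\rangle-\nabla p/2$, and $\int\nabla\phi\cdot\nabla p=0$. So $|h_t|$ also obeys the bound (13). Together with (6), this shows that $u$ is continuous on all of $\mathbb R^n$ and is $O(1+|x|)$.

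Up to the first zero of $Z$, Itô's formula in complex notation reads

$$\log Z_t=\log Z_0+U_t+\int_0^t\frac{CAX_r}{Z_r}\,dr,\qquad U_t=\int_0^t\frac{d\beta_r}{Z_r},$$

where $U$ is conformal. By (13) and the Markov property, the drift integral converges absolutely on bounded intervals. A zero of $Z$ would thus force $\operatorname{Re}U_t\to-\infty$, which is impossible for a continuous local martingale. So $\mathcal N$ is avoided.

By Lemma 1 and (13), both $\int_0^\tau|X_t|/|Z_t|\,dt$ and $\sup_{t\le\tau}|X_t|$ are integrable. On $[0,\tau]$, therefore, both $\ln|Z_t|$ and $\phi(Z_t)=\Theta(X_t)-u(X_t)$ have integrable upper bounds. The same then holds for $\operatorname{Re}U$ and $\operatorname{Im}U$. Lemma 2, applied to $-U$ stopped at $\tau$, shows that $\sup_{t\le\tau}|M_t|$ is integrable. This proves (12).

*(b) $CB$ has rank at most one.* Rotate the plane so that the first row of $CB$ vanishes. Then $Z_1$ is continuously differentiable, and $Z_2$ is locally Hölder continuous with exponent $1/3$.

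Divide an interval $[t_1,t_2]$, $t_1>0$, into $k$ equal parts, and restrict to the event that the Lipschitz and Hölder constants are below a fixed bound. A zero of $Z$ in one part puts the value of $Z$ at its left endpoint in a rectangle of area $O(k^{-4/3})$. The density of $Z_t$ is bounded on the interval, so the total probability is $O(k^{-1/3})$. Hence $\mathcal N$ is avoided.

We now use the weighted Rice formula [14]. Let $Y$ be a Gaussian process with $C^1$ paths and nonzero variance on $[t_1,t_2]$, and let $V$ be a continuous process that is jointly Gaussian with $Y$. Then the zeros of $Y$ are almost surely simple, and for bounded Borel $w$,

$$\Big\langle\sum_{t:\,Y_t=0}w(V_t)\Big\rangle=\int_{t_1}^{t_2}p_{Y_t}(0)\,\big\langle|\dot Y_t|\,w(V_t)\,\big|\,Y_t=0\big\rangle\,dt.$$

Take $Y=Z_1$ and $V=(\dot Z_1,Z_2)$, and let $\ell$ be a closed half of the $z_2$-axis that does not contain $Cx$. The winding of $Z$ is the change of $\phi^\ell$ plus $2\pi$ times the signed number of crossings of $\ell$. The mean rate of unsigned crossings is $O(t^{-m}e^{-c/t})$ as $t\to0$, so the winding over any bounded interval is integrable. Since $j_1=p\,\langle\dot Z_1|Z=z\rangle$, the mean rate of signed crossings is $\Phi_t$. Write $\phi_t=\phi(Z_t)$. From (9) and the unweighted Rice formula we obtain

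$$\langle\phi_t-\phi_0\rangle_x=\int_0^th_r(x)\,dr,\qquad\langle|\phi_2-\phi_1|\rangle_x\le c\,(1+|x|). \tag{14}$$

For $t'\ge t+1$, the Markov property and (6) now give

$$\big|M_t-\langle\phi_{t'}-\bar\omega t'\,|\,\mathcal F_t\rangle\big|\le c\,(1+|X_t|)\,e^{-m(t'-t)}. \tag{15}$$

So $M$ is an $L^1$ limit of martingales and is itself a martingale.

Use (15) with $t'=t+1$ at $t=k$ and at $t=k+1$. Together with (14), this shows that $Y_k=|M_{k+1}-M_k|$ satisfies the hypothesis of Lemma 1 with $r=1$. Hence $M$ stopped at $\lceil\tau\rceil$ is uniformly integrable, and optional sampling at $\tau$ gives (12). ∎

*Proof of the Theorem.* Let $\sigma_k\uparrow\infty$ be bounded stopping times that localize $M$. Then

$$\bar\omega\langle\min(\tau_a,\sigma_k)\rangle=\langle\Theta(X_{\min(\tau_a,\sigma_k)})\rangle-\Theta(x)\le a.$$

So $\tau_a$ has finite mean. On $[0,\tau_a]$ the phase lies below $\Theta(x)+a$, and it equals this value at $\tau_a$. Equation (12) gives (3).

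Now let $\Theta'$ be a second phase as in the Theorem, with passage times $\tau'_a$. By the Markov property, $\Theta'(X_t)-\omega't$ stopped at $\tau'_a$ equals $\Theta'(x)+a-\omega'\langle\tau'_a|\mathcal F_t\rangle$, which is a martingale. Put $\Delta=\Theta'-\Theta$. Since $\tau'_a\to\infty$ as $a\to\infty$, the process $\Delta(X_t)-(\omega'-\bar\omega)t$ is a local martingale. By the growth condition it is a martingale, so

$$\langle\Delta(X_t)\rangle_x=\Delta(x)+(\omega'-\bar\omega)t.$$

The left side converges to the stationary mean of $\Delta$, since $\mathcal N$ has stationary probability zero. Thus $\omega'=\bar\omega$ and $\Delta$ is constant. ∎

*Planar oscillators.—* For $n=2$, a linear change of coordinates gives $C=\Sigma_\infty=I$ and

$$A=\bar\omega J-D,\qquad D=\operatorname{diag}(\gamma+\delta,\gamma-\delta),\qquad0\le\delta\le\gamma.$$

The parameter $\delta$ measures the anisotropy that no linear transformation can remove. The eigenvalues of $A$ are $-\gamma\pm i\omega$, with $\omega^2=\bar\omega^2-\delta^2$. Here

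$$e^{At}=e^{-\gamma t}\Big[I\cos\omega t+(A+\gamma I)\frac{\sin\omega t}{\omega}\Big],\qquad K_t=I-e^{At}e^{A^Tt},$$

$$\det K_t=4e^{-2\gamma t}\Big[\sinh^2\gamma t-\frac{\delta^2\sin^2\omega t}{\omega^2}\Big],\qquad v_t=-DK_t^{-1}\mu_t.$$

Formula (10) becomes

$$\Theta(x)=\phi(x)+\int_0^\infty\!dt\left[\frac{e^{-s_t}\,\mu_t\wedge DK_t^{-1}\mu_t}{2s_t\sqrt{\det K_t}}-\frac{\mu_t\wedge D\mu_t}{|\mu_t|^2}\right]. \tag{16}$$

For $\delta=0$ the integrand vanishes and the isochrons are spokes, in agreement with [4].

To find their shape at large $|x|$, note that $b_t=\mu_t\wedge D\mu_t/|\mu_t|^2=\bar\omega-d\phi(\mu_t)/dt$ is bounded. For $t\le1$ we have $s_t\ge c|x|^2/t$, so the first term in (16) contributes $o(1)$. For $t\ge1$ that term equals $e^{-s_t}b_t+O(e^{-mt})$, and $s_t$ lies between two constant multiples of $|\mu_t|^2$.

The amplitude $|\mu_t|$ is nonincreasing. It shrinks by at least a fixed factor per unit time, because $K_1$ is positive definite. Let $t_*$ be the time at which $|\mu_t|=1$. Replacing $e^{-s_t}$ by the indicator of $t>t_*$ then causes a bounded error, and

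$$\Theta(x)=\phi(\mu_{t_*})-\bar\omega t_*+O(1)\qquad(|x|\to\infty). \tag{17}$$

For a spiral sink ($\delta<\bar\omega$), the asymptotic phase $\Psi$ is the argument of a linear eigenfunction of $\mathcal L^\dagger$ [7]. It is constant on rays, differs from $\phi$ by a bounded function, and obeys $\Psi(\mu_t)=\Psi(x)+\omega t$. With $t_*=\gamma^{-1}\ln|x|+O(1)$, we find

$$\Theta(x)-\Psi(x)=-\frac{\bar\omega-\sqrt{\bar\omega^2-\delta^2}}{\gamma}\,\ln|x|+O(1). \tag{18}$$

The two phases therefore coincide, up to a constant, if and only if $\delta=0$. For any $\delta>0$ the MRT isochrons are logarithmic spirals up to a bounded angular error, and each crosses every asymptotic isochron infinitely often. The reason is that distant trajectories rotate at the frequency $\omega<\bar\omega$ and so must start further ahead. By (iii), the pitch of the spirals does not depend on the overall noise strength, so the discrepancy persists for arbitrarily weak noise.

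For $\delta\ge\bar\omega$ the eigenvalues are real and the noiseless trajectory turns by less than $\pi$. Then $\Theta=\phi-\bar\omega t_*+O(1)$, and the isochrons still spiral, although no asymptotic phase is available.

Strong noise probes $\Theta$ near the origin. If $D$ is invertible, the continuity of $u$ in case (a) gives $\Theta_\varepsilon(x)\to\phi(D^{-1/2}x)+\text{const}$ as $\varepsilon\to\infty$. The limiting isochrons are spokes, evenly spaced in the coordinates in which the noise is isotropic.

*Damped harmonic oscillator.—* The degenerate case $\delta=\gamma$ is

$$\ddot q+2\gamma\dot q+\bar\omega^2q=\text{white noise},\qquad x=(\dot q/\bar\omega,\ q).$$

Its mean return time is the undamped period $2\pi/\bar\omega$, even when the motion is overdamped. Its strong-noise isochrons are not spokes. By (11) and (iii),

$$y\cdot\nabla\Theta_\varepsilon(x)=\frac1\varepsilon\int_0^\infty\!dt\;e^{-s_t/\varepsilon}\,\frac{2\gamma\,(e^{At}y)_2\,(K_t^{-1}\mu_t)_1}{\sqrt{\det K_t}}.$$

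Times bounded away from zero contribute $O(1/\varepsilon)$. For small $t$, up to factors $1+O(t)$,

$$K_{11}=4\gamma t,\qquad K_{12}=2\gamma\bar\omega t^2,\qquad K_{22}=\tfrac43\gamma\bar\omega^2t^3.$$

For $q\ne0$ it follows that $s_t=\sigma_t\,[1+O(t)]$, where $\sigma_t=3q^2/(2\gamma\bar\omega^2t^3)$. The fraction in the integrand equals $[\,y_2/(\sqrt3\,q)+O(t)\,]\,\dot\sigma_t$. Changing the integration variable to $\sigma_t/\varepsilon$, we obtain

$$\lim_{\varepsilon\to\infty}\nabla\Theta_\varepsilon=-\frac1{\sqrt3}\,\nabla\ln|q|\qquad(q\neq0). \tag{19}$$

In each half-plane the limiting isochrons are thus lines of constant position. The coefficient involves no parameter of the oscillator. It matches McKean's winding law $(\sqrt3/2)\ln t$ for integrated Brownian motion [15], with $t\propto|q|^{2/3}$.

*A nonlinear model.—* Let $g\ge g_0>0$ be any polynomial on $\mathbb R^n$, and consider the Itô equation

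$$dX=\frac{AX}{g(X)}\,dt+\frac{B}{\sqrt{g(X)}}\,dW. \tag{20}$$

This is system (1) with time measured by $\int g(X_t)\,dt$. All averages below refer to (1). The stationary law of (20) is the Gaussian one reweighted by $g$, and its mean frequency is $\bar\omega_g=\bar\omega/\langle g\rangle_\infty$. The function

$$w_g(x)=\int_0^\infty\left[\bar\omega-\bar\omega_g\langle g(X_t)\rangle_x\right]dt$$

is a polynomial and satisfies $\mathcal L^\dagger w_g=\bar\omega_g\,g-\bar\omega$. We claim that $\Theta+w_g$ has the MRT property for (20).

Let $\tau$ be the time, for system (1), at which this phase has increased by $a$. Localization gives $\bar\omega_g\langle\int_0^\tau g\,dt\rangle\le a$, so $\tau$ has finite mean. By Lemma 1, $\sup_{t\le\tau}|w_g(X_t)|$ is integrable. Hence both (12) and Dynkin's formula for $w_g$ apply. Their sum is $\bar\omega_g\langle\int_0^\tau g\,dt\rangle=a$, which is the claim.

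For example, take $g=1+\kappa|x|^2$ in the plane. For $\kappa>1/2$ the stationary density has the crater shape typical of a noisy limit cycle. Here $\bar\omega_g=\bar\omega/(1+2\kappa)$, and the MRT phase is (16) plus $x\cdot Qx$, where $A^TQ+QA=\kappa\bar\omega_gI$. For $\delta=0$ and radial $g$, the equation for $w_g$ reduces to the quadrature of [4] with the boundaries sent to $0$ and $\infty$.

*Conclusions.—* We have obtained the MRT phase and its gradient explicitly for all stable linear oscillators with a mean rotation, and for their nonlinear versions (20). The solution needs neither rotational symmetry, planarity, nondegenerate noise nor reflecting boundaries. It reveals two effects of anisotropy: an unbounded difference between the MRT and asymptotic phases of a spiral sink, and a strong-noise limit that is not a family of spokes.

The class solved here overlaps with that of [4] but does not contain all nonlinear isotropic oscillators. Further questions are: i) whether $\nabla\Theta$ can vanish, which we have neither needed nor excluded; ii) whether the higher cumulants of the return time admit similar formulas; iii) how (10) is corrected by weak nonlinear forces near a Hopf bifurcation.

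**References**

[1] A. J. McKane and T. J. Newman, Phys. Rev. Lett. **94**, 218102 (2005).

[2] J. T. C. Schwabedal and A. Pikovsky, Phys. Rev. Lett. **110**, 204102 (2013).

[3] A. Cao, B. Lindner and P. J. Thomas, SIAM J. Appl. Math. **80**, 422 (2020).

[4] K. Holzhausen, P. J. Thomas and B. Lindner, arXiv:2108.07240.

[5] K. Holzhausen, L. Ramlow, S. Pu, P. J. Thomas and B. Lindner, Biol. Cybern. **116**, 235 (2022).

[6] P. Houzelstein, P. J. Thomas, B. Lindner, B. S. Gutkin and A. Pérez-Cervera, arXiv:2402.02856.

[7] P. J. Thomas and B. Lindner, Phys. Rev. Lett. **113**, 254101 (2014); Phys. Rev. E **99**, 062221 (2019).

[8] A. Pérez-Cervera, B. Lindner and P. J. Thomas, Biol. Cybern. **116**, 219 (2022).

[9] S. O. Rice, "Noise in FM receivers," in *Time Series Analysis*, edited by M. Rosenblatt (Wiley, 1963).

[10] J. B. Weiss, Tellus A **55**, 208 (2003); A. Strang, arXiv:2411.07613.

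[11] J.-M. Azaïs, F. Dalmao and J. R. León, arXiv:2004.10333.

[12] F. Spitzer, Trans. Amer. Math. Soc. **87**, 187 (1958).

[13] D. L. Burkholder, Ann. Probab. **1**, 19 (1973); Adv. Math. **26**, 182 (1977).

[14] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields* (Wiley, 2009), Proposition 1.20 and Theorem 6.4.

[15] H. P. McKean, J. Math. Kyoto Univ. **2**, 227 (1963).
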